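\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\weaklyto}{\rightharpoonup}
\newcommand{\ub}{\overline{u}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of energy conservation]{On energy conservation in the
two-dimensional inviscid limit: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lanthaler, Mishra and Par\'es-Pulido
that, for vanishing viscosity limits on the two-dimensional torus, strong
convergence, uniform decay of the structure function and conservation of energy
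are equivalent. The main implication follows from an exact formula for the
space-time $L^2$ norm of $u^\nu+2\nu t\Delta u^\nu$ and the weak lower
semicontinuity of that norm. It needs no interpolation inequality, mollification
or Gronwall argument. The same weight in time also shortens the dissipation
estimate for the spectral viscosity scheme.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A turbulent fluid is expected to lose kinetic energy at a finite rate, however
small its viscosity. This hypothesis of \emph{anomalous dissipation} underlies
Kolmogorov's theory \cite{Frisch}. Mathematically, it concerns the limit
$\nu\to0$ in the incompressible Navier-Stokes equations
\begin{equation}\label{eq:NS}
\partial_t u^\nu+u^\nu\cdot\nabla u^\nu+\nabla p^\nu=\nu\Delta u^\nu,
\qquad \dv u^\nu=0,
\end{equation}
and the weak solutions of the Euler equations
\begin{equation}\label{eq:Euler}
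\partial_t u+\dv(u\otimes u)+\nabla p=0,\qquad \dv u=0,\qquad u|_{t=0}=\ub,
\end{equation}
which may arise in that limit. We consider both systems on the torus
$\T^2=\R^2/(2\pi\Z)^2$.

Onsager \cite{Onsager} predicted that H\"older regularity above $1/3$ forces
solutions of \eqref{eq:Euler} to conserve energy, and that lower regularity does
not. Both assertions are now theorems \cite{CET,Isett,GR}. In two dimensions,
however, solutions which come from \eqref{eq:NS} are more rigid. Cheskidov, Lopes
Filho, Nussenzveig Lopes and Shvydkoy \cite{CLNS} showed that they conserve
energy if the initial vorticity lies in $L^p$ for some $p>1$. Lanthaler, Mishra
and Par\'es-Pulido \cite[Theorem 2.11]{LMP} then found the exact condition: the
limit conserves energy if and only if the convergence is strong, and this happens
if and only if the structure functions decay uniformly. Their theorem was extended
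to forced flows in \cite{JLLN}.

The hard part is to show that strong convergence prevents a loss of energy. In
\cite{LMP}, an interpolation inequality involving the structure function is
optimized over a length scale. This leads to a nonlinear differential inequality,
whose nonlinearity is constructed in a separate appendix. The simplest argument
previously known to us is due to De Rosa and Park
\cite[Propositions 3.1, 3.2 and 4.1]{DP25}; see \cite{DLP,BLN} for adaptations to
other settings. It rests on two estimates for the dissipation. The first, on a
short interval $(0,\delta)$, uses the $L^2$ modulus of continuity of the initial
data. The second, on $(\delta,T)$, combines an a priori bound on the vorticity
gradient with a splitting of the velocity into a mollified part and a remainder.

The present paper replaces these estimates by an identity. Its contents are as
follows.
\begin{itemize}
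\item We observe that every finite energy solution of \eqref{eq:NS} satisfies
\[
\int_0^t\|u^\nu+2\nu s\Delta u^\nu\|_{L^2}^2\,ds
=\int_0^t\|u^\nu\|_{L^2}^2\,ds-2\nu t^2\|\nabla u^\nu(t)\|_{L^2}^2 .
\]
The field on the left has the same weak limit as $u^\nu$. If $u^\nu$ converges
strongly, lower semicontinuity of the norm leaves no room for the last term. So
the dissipation rate tends to zero at every $t>0$.
\item We deduce all of \cite[Theorem 2.11]{LMP}, including the criterion in terms
of structure functions. Apart from elementary functional analysis, we use only the
classical well-posedness of \eqref{eq:NS}.
\item As a by-product, we obtain a shorter proof of the dissipation bound behind
the result on statistical solutions in \cite[Theorem 3.2]{LMP}.
\end{itemize}

To our knowledge, this use of the identity is new. The other ingredients are not.
The enstrophy balance drives all the two-dimensional results just cited. Weights
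in time are a classical tool for parabolic smoothing \cite{Brezis}, and they occur
in the present context in \cite{DP24,DLP}. Weak continuity at $t=0$ is used to
exclude an initial loss of energy in \cite{LMP,DP24}. The proof that conservation
implies strong convergence is that of \cite{LMP}. The equivalence with the decay
of structure functions is a form of the Kolmogorov-Riesz argument, which we carry
out directly instead of invoking a compactness theorem for Bochner spaces.

Section \ref{sec:main} contains the main theorem and its proof. Section
\ref{sec:SV}, which is not needed for that proof, treats the numerical scheme.
The classical facts about \eqref{eq:NS} are recalled in Appendix \ref{app:NS}.

\section{Energy conservation in the vanishing viscosity limit}\label{sec:main}

Fix $T>0$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and
inner product of $L^2_x=L^2(\T^2;\R^2)$, and $L^p_tL^2_x$ for $L^p(0,T;L^2_x)$.
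A solution of \eqref{eq:NS} always means the Leray solution. Its energy
$E(t)=\|u^\nu(t)\|^2$ is continuous on $[0,T]$ and smooth on $(0,T]$, and the
balances of energy and enstrophy read (see Appendix \ref{app:NS})
\begin{equation}\label{eq:balances}
E'=-2\nu\|\nabla u^\nu\|^2,\qquad E''=4\nu^2\|\Delta u^\nu\|^2 .
\end{equation}
In particular, $E$ is non-increasing and convex. The following terminology comes
from \cite{CLNS,LMP}.

\begin{definition}\label{def:real}
Let $u\in L^\infty_tL^2_x$ be a weak solution of \eqref{eq:Euler} with initial
data $\ub\in L^2_x$. A \textbf{physical realisation} of $u$ is a sequence $u_k$ of
solutions of \eqref{eq:NS}, with viscosities $\nu_k\to0$, such that
\[
u_k(0)\to\ub\ \text{ strongly in }L^2_x,\qquad
u_k\weaklyto u\ \text{ weakly in }L^2_tL^2_x .
\]
We call $u$ \textbf{energy conservative} if $\|u(t)\|=\|\ub\|$ for almost every
$t\in[0,T]$.
\end{definition}

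Given a physical realisation, we put $E_k(t)=\|u_k(t)\|^2$ and
$M=\sup_k\|u_k(0)\|$, so that $E_k\le M^2$. The structure function and its
time-integrated version are
\[
S_2(v;r)=\Big(\fint_{B_r(0)}\|v(\cdot+h)-v\|^2\,dh\Big)^{1/2},
\qquad
S_2^T(v;r)=\Big(\int_0^TS_2(v(t);r)^2\,dt\Big)^{1/2},
\]
with the value $0$ at $r=0$. Note that $S_2^T(\cdot\,;r)$ is a seminorm bounded by
$2\|\cdot\|_{L^2_tL^2_x}$. By continuity of translations, $S_2^T(v;r)\to0$ as
$r\to0$ for each fixed $v\in L^2_tL^2_x$. A \emph{modulus of continuity} is a
function $\phi:[0,\infty)\to[0,\infty)$ with $\phi(r)\to0$ as $r\to0$.

We need two lemmas. The first is the identity from the introduction.

\begin{lemma}\label{lem:identity}
For every solution $u^\nu$ of \eqref{eq:NS} and every $t\in(0,T]$,
\begin{equation}\label{eq:identity}
\int_0^t\|u^\nu(s)+2\nu s\Delta u^\nu(s)\|^2\,ds=\int_0^tE(s)\,ds+t^2E'(t).
\end{equation}
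\end{lemma}

\begin{proof}
Expand the square and use \eqref{eq:balances}. The integrand on the left equals
\[
E+2sE'+s^2E''=E+(s^2E')' .
\]
There is no boundary term at $s=0$, because convexity gives $0\le-sE'(s)\le E(0)$.
\end{proof}

The second lemma is standard.

\begin{lemma}\label{lem:weak}
Let $u_k$ be a physical realisation of $u$. After changing $u$ on a null set of
times, we have $u_k(t)\weaklyto u(t)$ in $L^2_x$ for every $t$, and
$u(t)\weaklyto\ub$ as $t\to0$.
\end{lemma}

\begin{proof}
For a smooth divergence-free field $\varphi$, equation \eqref{eq:NS} gives
\[
\Big|\frac{d}{dt}\langle u_k,\varphi\rangle\Big|
\le M^2\|\nabla\varphi\|_{L^\infty}+\nu_kM\|\Delta\varphi\| .
\]
The functions $\langle u_k(\cdot),\varphi\rangle$ are thus equicontinuous and
bounded. They converge weakly in $L^2(0,T)$, hence uniformly on $[0,T]$ by the
Arzel\`a-Ascoli theorem. Since the $u_k(t)$ are divergence-free and bounded in
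$L^2_x$, uniform convergence extends by density to all $\varphi\in L^2_x$. So
$u_k(t)$ has a weak limit for every $t$. This limit is weakly continuous in $t$,
equals $\ub$ at $t=0$, and represents $u$ by dominated convergence.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[{\cite[Theorem 2.11]{LMP}}]\label{thm:main}
Let $u\in L^\infty_tL^2_x$ be a weak solution of \eqref{eq:Euler} with initial
data $\ub\in L^2_x$, and let $u_k$ be a physical realisation of $u$. The following
statements are equivalent.
\begin{enumerate}
\item $u_k\to u$ strongly in $L^p_tL^2_x$ for some $1\le p<\infty$.
\item There is a bounded modulus of continuity $\phi$ with
$S_2^T(u_k;r)\le\phi(r)$ for all $r\ge0$ and all $k$.
\item $u$ is energy conservative.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the representative of $u$ from Lemma \ref{lem:weak}. Since
$\|u_k(t)-u(t)\|\le2M$, statement (1) does not depend on $p$, and we take $p=2$.

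\smallskip
$(1)\Rightarrow(3)$. Fix $t\in(0,T]$. By \eqref{eq:identity} and $E_k'\le0$, the
fields $u_k+2\nu_ks\Delta u_k$ are bounded in $L^2(0,t;L^2_x)$. They converge to
$u$ in distributions, because $\nu_k\to0$, and therefore weakly. Lower
semicontinuity of the norm, \eqref{eq:identity} and (1) give
\begin{equation}\label{eq:lsc}
\int_0^t\|u\|^2\,ds
\le\liminf_{k\to\infty}\Big(\int_0^tE_k\,ds+t^2E_k'(t)\Big)
=\int_0^t\|u\|^2\,ds+t^2\liminf_{k\to\infty}E_k'(t).
\end{equation}
Hence $E_k'(t)\to0$. By convexity, $E_k(T)\ge E_k(t)+(T-t)E_k'(t)$. Since
$u_k(t)\weaklyto u(t)$, it follows that
\[
\liminf_{k\to\infty}E_k(T)\ge\liminf_{k\to\infty}E_k(t)\ge\|u(t)\|^2 .
\]
Letting $t\to0$ and using $u(t)\weaklyto\ub$, we get
$\liminf_kE_k(T)\ge\|\ub\|^2$. But $E_k$ is non-increasing and
$E_k(0)\to\|\ub\|^2$, so $E_k\to\|\ub\|^2$ uniformly on $[0,T]$. By (1), also
$E_k\to\|u(\cdot)\|^2$ in $L^1(0,T)$. This proves (3).

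\smallskip
$(3)\Rightarrow(1)$. We have
\[
\|u_k\|_{L^2_tL^2_x}^2\le TE_k(0)\to T\|\ub\|^2=\|u\|_{L^2_tL^2_x}^2,
\]
so the weak convergence $u_k\weaklyto u$ is strong.

\smallskip
$(1)\Rightarrow(2)$. Put $\phi(r)=\sup_kS_2^T(u_k;r)\le2M\sqrt T$. For every $K$,
\[
\phi(r)\le\max_{k\le K}S_2^T(u_k;r)+S_2^T(u;r)
+2\sup_{k>K}\|u_k-u\|_{L^2_tL^2_x}.
\]
Letting $r\to0$ and then $K\to\infty$ shows that $\phi$ is a modulus of
continuity.

\smallskip
$(2)\Rightarrow(1)$. For $r>0$ let $A_rv=\fint_{B_r(0)}v(\cdot+h)\,dh$. Jensen's
inequality gives $\|v-A_rv\|\le S_2(v;r)$, so
\[
\|u_k-u\|_{L^2_tL^2_x}\le\phi(r)+\|A_r(u_k-u)\|_{L^2_tL^2_x}+S_2^T(u;r).
\]
The operator $A_r$ is compact on $L^2_x$, being a convolution on $\T^2$ with a
bounded kernel. By Lemma \ref{lem:weak} and dominated convergence, the middle term
tends to zero as $k\to\infty$. Letting $r\to0$ afterwards proves (1).
\end{proof}

\begin{remark}
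The dimension enters only through the formula for $E''$ in \eqref{eq:balances}.
The proof never uses that $u$ solves \eqref{eq:Euler}.
\end{remark}

\begin{remark}
The inequality in \eqref{eq:lsc} does not require (1). Weak convergence gives
$\int_0^t(E_k-\|u\|^2)\,ds=\int_0^t\|u_k-u\|^2\,ds+o(1)$. Hence every physical
realisation satisfies
\[
\limsup_{k\to\infty}\,2\nu_k\|\nabla u_k(t)\|^2
\le\frac1{t^2}\limsup_{k\to\infty}\int_0^t\|u_k-u\|^2\,ds,
\qquad 0<t\le T .
\]
\end{remark}

\section{Energy conservation for spectral viscosity approximations}\label{sec:SV}

The weight $t^2$ of Lemma \ref{lem:identity} is also useful for the spectral
viscosity scheme of Tadmor \cite{Tadmor}, in the form studied in \cite{LMP}:
\begin{equation}\label{eq:SV}
\partial_tu_N+P_N(u_N\cdot\nabla u_N)+\nabla p_N=\epsilon_N\Delta Q_Nu_N,
\qquad \dv u_N=0,\qquad u_N=P_Nu_N .
\end{equation}
Here $P_N$ projects onto the Fourier modes $|n|_\infty\le N$, and $Q_N$ is a
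Fourier multiplier with even symbol $q_n\in[0,1]$ such that $q_n=1$ for
$|n|>2m_N$. As in the proof of \cite[Theorem 3.2]{LMP}, we assume that
$\epsilon_N\to0$ and $\gamma=\sup_N\epsilon_Nm_N^2<\infty$. Below, $C$ denotes
constants which depend only on $\gamma T$.

\begin{lemma}\label{lem:SV}
Every solution of \eqref{eq:SV} satisfies
\[
\epsilon_Nt^2\|\nabla u_N(t)\|^2
\le C\int_0^tS_2\big(u_N(s);\sqrt{\epsilon_Ns}\big)^2\,ds,
\qquad 0\le t\le T .
\]
\end{lemma}

\begin{proof}
Let $c_n(t)$ be the coefficients of $u_N(t)$ in the orthonormal Fourier basis, and
put $y_n=\epsilon_Nt|n|^2$. Test \eqref{eq:SV} with $\Delta u_N$. The nonlinear
term drops out by \eqref{eq:cancel}, and we obtain
\[
\frac{d}{dt}\big(\epsilon_Nt^2\|\nabla u_N\|^2\big)
=2\sum_n(y_n-q_ny_n^2)|c_n|^2\le C\sum_n\min(y_n,1)|c_n|^2 .
\]
The inequality holds because $q_n=1$ if $|n|>2m_N$, and $y_n\le4\gamma T$
otherwise. By Parseval's identity,
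\[
S_2\big(u_N;\sqrt{\epsilon_Nt}\big)^2=\sum_nI(\sqrt{y_n})\,|c_n|^2,
\qquad I(\rho)=2\fint_{B_1(0)}(1-\cos\rho h_1)\,dh .
\]
The function $I$ is continuous and positive on $(0,\infty)$, behaves like
$\rho^2/4$ at $0$, and tends to $2$ at infinity. Thus
$\min(\rho^2,1)\le CI(\rho)$, and integration in time finishes the proof.
\end{proof}

For each $N$, let $\mu^N_t$ be the empirical measure at time $t$ of finitely many
solutions of \eqref{eq:SV} with $\|u_N(0)\|\le M$. Write
$e_N(t)=\int\|v\|^2\,d\mu^N_t(v)$ for the mean energy, and $W_1$ for the
$1$-Wasserstein distance between probability measures on $L^2_x$.

\begin{theorem}[{cf.\ \cite[Theorem 3.2]{LMP}}]\label{thm:stat}
Suppose that there are $K>0$ and $\alpha\in(0,1)$ such that
$\int S_2(v;r)^2\,d\mu_t^N(v)\le K^2r^{2\alpha}$ for all $r>0$, $t\in[0,T]$ and
$N$. Then
\begin{equation}\label{eq:rate}
0\le e_N(0)-e_N(t)\le CK^2\alpha^{-1}(\epsilon_Nt)^\alpha .
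\end{equation}
If $\int_0^TW_1(\mu^N_t,\mu_t)\,dt\to0$ along a subsequence, then
$\int\|v\|^2\,d\mu_t(v)$ is constant for almost every $t$, and equals
$\lim e_N(0)$ along that subsequence.
\end{theorem}

\begin{proof}
Testing \eqref{eq:SV} with $u_N$ gives
$0\le-\frac{d}{dt}\|u_N\|^2\le2\epsilon_N\|\nabla u_N\|^2$. Averaging over the
samples and applying Lemma \ref{lem:SV}, we find
$0\le-e_N'(t)\le CK^2\epsilon_N^\alpha t^{\alpha-1}$. This integrates to
\eqref{eq:rate}. All $\mu_t^N$, and hence almost all $\mu_t$, are supported in the
ball $\|v\|\le M$, where $\|v\|^2$ is Lipschitz. So $e_N$ converges in $L^1(0,T)$
to the mean energy of $\mu_t$, and \eqref{eq:rate} gives the last claim.
\end{proof}

For Monte Carlo samples, the existence of a subsequence converging to a
statistical solution is a separate result, proved in \cite{LMPstat} and quoted in
\cite{LMP}. We do not reprove it here.

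\section{Conclusion}

In two dimensions, the energy $E$ of a viscous flow determines the norm of
$u^\nu+2\nu t\Delta u^\nu$, whose square is $E+(t^2E')'$. Lower semicontinuity of
this norm turns strong convergence into the vanishing of the dissipation rate, and
convexity of $E$ then gives conservation of energy. The argument is global in
space and concerns unforced flows. It does not replace the finer estimates behind
the local results of \cite{DP25,BLN}, and we have not treated the forced case of
\cite{JLLN}.

\appendix
\section{Classical facts on the Navier-Stokes equations}\label{app:NS}

We use the following classical result; see \cite{Lions,CF}.

\begin{theorem}
For every $\nu>0$ and all divergence-free initial data in $L^2_x$, the system
\eqref{eq:NS} has a unique weak solution in
$L^\infty_tL^2_x\cap L^2(0,T;H^1(\T^2))$, the Leray solution. It belongs to
$C([0,T];L^2_x)$ and is smooth on $\T^2\times(0,T]$.
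\end{theorem}

For $t>0$, testing \eqref{eq:NS} with $u^\nu$ gives the first formula in
\eqref{eq:balances}. A smooth divergence-free field $v$ on $\T^2$ with vorticity
$\omega=\curl v$ satisfies $\Delta v=\nabla^\perp\omega$ and
$\curl(v\cdot\nabla v)=v\cdot\nabla\omega$. Therefore
\begin{equation}\label{eq:cancel}
\langle v\cdot\nabla v,\Delta v\rangle
=-\int_{\T^2}(v\cdot\nabla\omega)\,\omega\,dx=0 .
\end{equation}
Testing \eqref{eq:NS} with $\Delta u^\nu$ now gives
$\frac{d}{dt}\|\nabla u^\nu\|^2=-2\nu\|\Delta u^\nu\|^2$, and with it the second
formula in \eqref{eq:balances}.

\end{document}
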